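\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title[Polynomial entropy of Morse-Smale diffeomorphisms]{Polynomial entropy of Morse-Smale diffeomorphisms: a short proof in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morse-Smale diffeomorphisms have zero topological entropy, so finer invariants are needed to compare their complexity. J. Correa and H. de Paula proved that, on a surface, the generalized entropy of such a map is $[n^L]$, where $L$ is the length of its longest chain of heteroclinic connections. We give a short proof that uses neither a coding of orbits nor planar geometry. The upper bound comes from sorting orbits by an exit time, and the lower bound from Brouwer's fixed point theorem. The proof works in every dimension.
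\end{abstract}

\maketitle

\noindent
Keywords: Polynomial entropy, Generalized entropy, Morse-Smale diffeomorphisms, Heteroclinic chains.

\medskip
\noindent
2020 Mathematics subject classification: 37B40, 37D15, 37C29

\section{Introduction}

How many orbit segments of length $n$ can be told apart at a given precision? Topological entropy records the exponential growth rate of this number, and so it does not distinguish between systems for which the growth is slower. Two invariants serve that purpose. The polynomial entropy $h_{pol}(f)$ of J. P. Marco \cite{Ma13} is the polynomial growth rate. The generalized entropy $o(f)$ of J. Correa and E. Pujals \cite{CoPu21} is the order of growth itself, up to multiplicative constants.

L. Hauseux and F. Le Roux \cite{HaRo19} showed how to compute the polynomial entropy of a homeomorphism with one non-wandering point by coding its orbits, and they suggested Morse-Smale systems as an application. J. Kati\'c and M. Peri\'c \cite{KaPe19} adapted the method to finite non-wandering sets and applied it to Morse gradient systems on surfaces. J. Correa and H. de Paula \cite{CoPa23} then computed both invariants for all Morse-Smale diffeomorphisms of surfaces. Our purpose is to give a simpler proof of their theorem.

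Throughout, $M$ is a compact manifold without boundary, of dimension $\nu\geq 1$, not necessarily connected or orientable. A $C^1$ diffeomorphism $f:M\to M$ is Morse-Smale if its non-wandering set $\Omega(f)$ consists of finitely many hyperbolic periodic points, whose stable and unstable manifolds meet transversely. Let $G$ be the directed graph whose vertices are the periodic orbits, with an edge from $\theta$ to $\theta'$ when $\theta\neq\theta'$ and $W^u(\theta)\cap W^s(\theta')\neq\emptyset$. We write $L(f)$ for the largest number of edges of a directed path in $G$.

\begin{maintheorem}\label{TeoMS}
Every Morse-Smale diffeomorphism $f:M\to M$ satisfies $o(f)=[n^{L(f)}]$ and $h_{pol}(f)=L(f)$.
\end{maintheorem}

For $\nu=2$ this is the main theorem of \cite{CoPa23}. That paper also gives the inequality $o(f)\leq[n^{L(f)}]$ in higher dimension. It leaves the reverse inequality open, the obstacle being connections between saddles of different indices, and we know of no later proof. Theorem \ref{TeoMS} also covers gradient systems beyond the surfaces treated in \cite{KaPe19}.

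\begin{corollary}\label{CorGrad}
The polynomial entropy of the time-one map of a Morse-Smale gradient flow on $M$ is the largest number of non-constant flow lines in a broken trajectory. In particular, it is at most $\dim M$.
\end{corollary}

The proof in \cite{CoPa23} rests on a coding theorem, which expresses $o(f)$ through families of mutually singular sets. It then locates these families, and constructs orbits by an induction on horizontal and vertical strips in rectangles placed next to the saddles. We count separated orbits directly. For the upper bound, an orbit that starts near a fixed point has at most $n$ possible times at which to leave it, and when it leaves it is close to the stable manifold of a point further down the graph. Each edge therefore costs one factor $n$. For the lower bound, we show that an orbit can cross the connections of a heteroclinic chain at any prescribed, well spaced times (theorem \ref{TeoGlu}). We write down one orbit segment near each saddle and match all their endpoints at once by Brouwer's theorem. The indices of the saddles play no role. The only dynamical results we quote are the stable manifold theorem and the Hartman-Grobman theorem.

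Several of the ideas come from earlier work. The plan of realizing all long transition times and then counting them is that of \cite{CoPa23}, and for one linear saddle it is in \cite{HaRo19}. The use of wandering neighborhoods to separate orbits is also from \cite{HaRo19}. The compactness step in the upper bound is the one that produces broken trajectories in Morse theory. Theorem \ref{TeoGlu} is a shadowing statement of a classical kind, usually approached through the $\lambda$-lemma of J. Palis \cite{Pa69}, and we do not claim the statement as new. In its proof, describing a passage near a saddle by its incoming stable and outgoing unstable coordinates is a device of L. P. Shilnikov \cite{Sh67}. Closing the jumps between such passages is the scheme of X.-B. Lin \cite{Li90}, and doing so topologically is in the spirit of the covering relations of P. Zgliczy\'nski and M. Gidea \cite{ZgGi04}.

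The remaining sections have the following content.
\begin{itemize}
\item Section \ref{SecPre} recalls the definitions and the quoted results, and states theorem \ref{TeoGlu}.
\item Section \ref{SecMS} proves theorem \ref{TeoMS} and corollary \ref{CorGrad}, taking theorem \ref{TeoGlu} for granted.
\item Section \ref{SecGlu}, which is independent of section \ref{SecMS}, proves theorem \ref{TeoGlu}.
\end{itemize}

\section{Preliminaries and Statements}\label{SecPre}

\subsection{Separated sets and generalized entropy}

For non-decreasing sequences $a(n),b(n)\geq 0$, indexed by $n\geq1$, write $[a(n)]\leq[b(n)]$ if $a(n)\leq Cb(n)$ for some constant $C$ and all $n$. Identifying sequences that bound each other in this way gives the ordered set $\mathbb{O}$ of orders of growth. Suprema are taken in its Dedekind-MacNeille completion $\overline{\mathbb{O}}$.

Fix a distance $d$ on $M$ and let $d_n(x,y)=\max_{0\leq j<n}d(f^j(x),f^j(y))$. A set is $(n,\e)$-separated if $d_n(x,y)\geq\e$ for any two of its points $x\neq y$. Let $s_{f,\e}(X,n)$ be the largest cardinality of an $(n,\e)$-separated subset of $X\subset M$, and put $s_{f,\e}(n)=s_{f,\e}(M,n)$. The two entropies are
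\[
o(f)=\sup_{\e>0}\,[s_{f,\e}(n)],\qquad h_{pol}(f)=\lim_{\e\to0}\limsup_{n\to\infty}\frac{\log s_{f,\e}(n)}{\log n}.
\]

The number $s_{f,\e}(X,n)$ does not decrease when $X$ or $n$ grows or when $\e$ shrinks, and it is subadditive in $X$. Moreover,
\begin{equation}\label{EqShift}
s_{f,\e}(X,n)\leq s_{f,\e}(f^t(X),n)\quad\text{if $X$ has $d_t$-diameter less than $\e$,}
\end{equation}
because two points of such a set cannot be separated before time $t$.

\subsection{Hyperbolic periodic points}\label{SubHyp}

For a periodic point $p$, the set $W^s(p)$ consists of the points $x$ with $d(f^n(x),f^n(p))\to0$ as $n\to+\infty$, and $W^u(p)$ is defined likewise with $f^{-1}$. For a periodic orbit one takes the union over its points. The next two theorems can be found in \cite[Chapter 2]{PaMe82}. In both, $p$ is a hyperbolic fixed point of a $C^1$ diffeomorphism $f$.

\begin{theorem}[Stable manifold theorem]\label{TeoSta}
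The set $W^s(p)$ is an injectively immersed $C^1$ manifold, and $f^n\to p$ uniformly on every compact disk of this manifold. The same holds for $W^u(p)$ and $f^{-n}$.
\end{theorem}

\begin{theorem}[Hartman-Grobman]\label{TeoHG}
There is a homeomorphism $h$ from a neighborhood of $0$ in $T_pM$ onto a neighborhood of $p$ such that $h(0)=p$ and $f\circ h=h\circ Df_p$ near $0$.
\end{theorem}

We also use an elementary fact: if $\Omega(f)$ consists of finitely many fixed points, then every forward or backward orbit converges to one of them. Indeed, give these points disjoint open neighborhoods $B_p$ with $f(B_p)\cap B_q=\emptyset$ for $p\neq q$. A half-orbit accumulates only on $\Omega(f)$. It therefore stays eventually in $\bigcup_p B_p$, hence in a single $B_p$, and $p$ is its only accumulation point.

\subsection{Gluing of orbits}

In the following statement, neither the points $p_i$ nor the points $x_i$ need be distinct.

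\begin{maintheorem}\label{TeoGlu}
Let $p_0,\dots,p_k$, with $k\geq 1$, be hyperbolic fixed points of a $C^1$ diffeomorphism $f:M\to M$. For $1\leq i\leq k$, let $x_i$ be a point where $W^u(p_{i-1})$ and $W^s(p_i)$ meet transversely, and let $U_i$ be a neighborhood of $x_i$. Then there is an integer $T\geq1$ such that, for all integers $t_1<\dots<t_k$ with $t_{i+1}-t_i\geq T$, some $z\in M$ satisfies $f^{t_i}(z)\in U_i$ for every $i$.
\end{maintheorem}

\section{Proof of theorem \ref{TeoMS}}\label{SecMS}

Let $f$ be Morse-Smale. For periodic points $p$ and $q$, write $p\to q$ if $W^u(p)\cap W^s(q)$ contains a non-periodic point. Such a point lies outside $\Omega(f)$, so it has a wandering neighborhood, that is, one that no orbit visits twice. We call $p_0\to\dots\to p_k$ a chain of length $k$. Every power $f^N$ with $N\geq 1$ has the same non-wandering set and the same manifolds $W^s(p)$, $W^u(p)$ as $f$. It is thus Morse-Smale, with the same chains.

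\begin{lemma}\label{LemChain}
No chain contains a point twice, and $L(f)$ is the largest length of a chain.
\end{lemma}

\begin{proof}
For the first claim we may pass to a power that fixes every periodic point. Suppose that $p_0\to\dots\to p_k=p_0$ with $k\geq1$, and choose non-periodic points $x_i\in W^u(p_{i-1})\cap W^s(p_i)$. Prolong the chain by $p_{k+1}=p_1$ and $x_{k+1}=x_1$. Theorem \ref{TeoGlu} then gives an orbit that visits a wandering neighborhood of $x_1$ twice, a contradiction.

Next, $p\to q$ implies $f(p)\to f(q)$. An arrow $p\to f^j(p)$ would therefore extend to a chain $p\to f^j(p)\to f^{2j}(p)\to\cdots$ that returns to $p$. So arrows join distinct orbits, and every chain projects to a path in $G$ of the same length. Conversely, an edge from $\theta$ to $\theta'$ gives an arrow from some point of $\theta$ to a point of $\theta'$. Applying powers of $f$, we get such an arrow from every point of $\theta$. Hence every path in $G$ lifts to a chain.
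\end{proof}

Let $\ell(p)\leq L(f)$ be the largest length of a chain that starts at $p$. The upper bound is easiest to prove in a local form.

\begin{lemma}\label{LemUpp}
Suppose that every periodic point is fixed, and let $\e>0$ and $p\in\Omega(f)$. Then every $x\in W^s(p)$ has an open neighborhood $U$ with $s_{f,\e}(U,n)=O(n^{\ell(p)})$.
\end{lemma}

\begin{proof}
We use induction on $\ell(p)$. Take an open neighborhood $B$ of $p$, of diameter less than $\e$, whose closure contains no other fixed point. Consider the compact sets
\[
K_m=\{y\in M\setminus B:\ f^{-j}(y)\in\overline B\text{ for }1\leq j\leq m\},\qquad K=\bigcap_{m\geq1}K_m .
\]
By subsection \ref{SubHyp}, each $y\in K$ lies in $W^u(p)\setminus\{p\}$ and in some $W^s(q)$. Then $p\to q$, so $\ell(q)<\ell(p)$. By the induction hypothesis and compactness, $K$ lies in an open set $V$ with $s_{f,\e}(V,n)=O(n^{\ell(p)-1})$. (If $\ell(p)=0$, then $K$ is empty and we take $V=\emptyset$.) Since the $K_m$ decrease to $K$, we have $K_m\subset V$ for some $m$.

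Let $U=\bigcap_{j=0}^{m-1}f^{-j}(B)$, and sort the points of $U$ by the first time $t\in[m,\infty]$ at which their forward orbit is outside $B$. The points with a given $t<n$ form a set of $d_t$-diameter less than $\e$, which $f^t$ maps into $K_m\subset V$. The points with $t\geq n$ together form a set of $d_n$-diameter less than $\e$. By \eqref{EqShift},
\[
s_{f,\e}(U,n)\leq n\,s_{f,\e}(V,n)+1=O(n^{\ell(p)}).
\]
This settles the case $x=p$. Any other $x\in W^s(p)$ has $f^t(x)\in U$ for some $t\geq1$, and we apply \eqref{EqShift} to a small neighborhood of $x$ contained in $f^{-t}(U)$.
\end{proof}

The lower bound is a count of the orbits given by theorem \ref{TeoGlu}.

\begin{lemma}\label{LemLow}
Suppose that every periodic point is fixed. Then $[s_{f,\e}(n)]\geq[n^{L(f)}]$ for all small $\e>0$.
\end{lemma}

\begin{proof}
We may assume $L=L(f)\geq1$. Take a chain $p_0\to\dots\to p_L$ and non-periodic points $x_i\in W^u(p_{i-1})\cap W^s(p_i)$. Let $\e$ be so small that each ball $B(x_i,2\e)$ is wandering, and let $T$ be given by theorem \ref{TeoGlu} for $U_i=B(x_i,\e)$. For each tuple $t=(t_1<\dots<t_L)$ of multiples of $T$ in $[0,n)$, choose $z_t$ with $f^{t_i}(z_t)\in U_i$ for all $i$.

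Suppose $t_i\neq t'_i$. The orbit of $z_{t'}$ visits $B(x_i,2\e)$ at time $t'_i$, so it is outside this ball at time $t_i$, when the orbit of $z_t$ is in $B(x_i,\e)$. The points $z_t$ are therefore $(n,\e)$-separated, and
\[
s_{f,\e}(n)\geq\binom{\lceil n/T\rceil}{L}.
\]
As $s_{f,\e}(n)\geq1$ for all $n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{TeoMS}]
Let $g=f^N$ fix every periodic point. By lemma \ref{LemChain}, $L(g)=L(f)$, and we call this number $L$. The stable manifolds of $g$ cover $M$, so finitely many of the neighborhoods of lemma \ref{LemUpp} cover $M$. Together with lemma \ref{LemLow}, this gives $[s_{g,\e}(n)]=[n^L]$ for all small $\e$.

Given such an $\e$, choose $0<\delta\leq\e$ so that $d(x,y)<\delta$ implies $d(f^j(x),f^j(y))<\e$ for $0\leq j<N$. Then, for $n\geq N$,
\[
s_{g,\e}(\lfloor n/N\rfloor)\leq s_{f,\e}(n)\leq s_{g,\delta}(n).
\]
Thus $[s_{f,\e}(n)]=[n^L]$ for all small $\e$, which gives $o(f)=[n^L]$ and $h_{pol}(f)=L$.
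\end{proof}

\begin{proof}[Proof of corollary \ref{CorGrad}]
The time-one map is a Morse-Smale diffeomorphism, and its chains are the sequences of critical points along broken trajectories. So theorem \ref{TeoMS} gives the first claim. If $p\to q$, the transverse intersection $W^u(p)\cap W^s(q)$ contains a non-constant flow line, and hence $\dim W^u(p)>\dim W^u(q)$. A chain therefore has length at most $\dim M$.
\end{proof}

\section{Proof of theorem \ref{TeoGlu}}\label{SecGlu}

We need one lemma. It provides orbit segments of every large length that start near a given point of $W^s(p)$ and end near a given point of $W^u(p)$, depending continuously on the two points.

\begin{lemma}\label{LemPas}
Let $p$ be a hyperbolic fixed point, and let $D^s$ and $D^u$ be compact disks of $W^s(p)$ and $W^u(p)$. There are continuous maps $\gamma_t:D^s\times D^u\to M$, defined for all large integers $t$, such that
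\[
\gamma_t(a,b)\to a\quad\text{and}\quad f^t(\gamma_t(a,b))\to b
\]
as $t\to\infty$, uniformly in $(a,b)$.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of theorem \ref{TeoGlu}]
After shrinking $U_i$, we identify it with an open subset of $\R^\nu$ by a chart, so that its points can be subtracted. Choose compact disks $D^s_i,D^u_i\subset U_i$ that are neighborhoods of $x_i$ in the manifolds $W^s(p_i)$ and $W^u(p_{i-1})$, respectively. The map
\[
D^s_i\times D^u_i\to\R^\nu,\qquad (a,b)\mapsto a-b,
\]
vanishes at $(x_i,x_i)$, and transversality says that its derivative there is onto. By the implicit function theorem, it has a continuous right inverse near $0$. So there are a ball $\Delta=\{w\in\R^\nu:|w|\leq\rho\}$ with $\rho>0$, the same for all $i$, and continuous maps $\alpha_i:\Delta\to D^s_i$ and $\beta_i:\Delta\to D^u_i$ such that
\begin{equation}\label{EqInv}
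\alpha_i(w)-\beta_i(w)=w\quad\text{for all }w\in\Delta.
\end{equation}

For $1\leq i<k$, let $\gamma^i_t$ be the maps of lemma \ref{LemPas} for $p_i$, $D^s_i$ and $D^u_{i+1}$. Given large gaps $\tau_i=t_{i+1}-t_i$ and $v=(v_1,\dots,v_k)\in\Delta^k$, define
\[
a_i(v)=\gamma^i_{\tau_i}\big(\alpha_i(v_i),\beta_{i+1}(v_{i+1})\big),\qquad b_{i+1}(v)=f^{\tau_i}(a_i(v))\qquad(1\leq i<k),
\]
and put $a_k(v)=\alpha_k(v_k)$ and $b_1(v)=\beta_1(v_1)$. An orbit segment runs from $a_i(v)$ to $b_{i+1}(v)$, and we look for a $v$ at which these segments join up.

By lemma \ref{LemPas}, there is $T$ such that, whenever all $\tau_i\geq T$, the points $a_i(v)$ and $b_i(v)$ lie in $U_i$ and satisfy
\[
|a_i(v)-\alpha_i(v_i)|\leq\rho/2,\qquad |b_i(v)-\beta_i(v_i)|\leq\rho/2
\]
for all $v\in\Delta^k$ and $1\leq i\leq k$. Define $\Phi_i(v)=v_i-a_i(v)+b_i(v)$. By \eqref{EqInv},
\[
|\Phi_i(v)|=\big|\alpha_i(v_i)-a_i(v)+b_i(v)-\beta_i(v_i)\big|\leq\rho .
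\]
Thus $\Phi=(\Phi_1,\dots,\Phi_k)$ is a continuous map of the compact convex set $\Delta^k$ into itself, and by Brouwer's theorem it has a fixed point $v$. At this point $a_i(v)=b_i(v)$ for all $i$, so $a_{i+1}(v)=f^{\tau_i}(a_i(v))$ for $i<k$. The point $z=f^{-t_1}(a_1(v))$ satisfies $f^{t_i}(z)=a_i(v)\in U_i$ for every $i$.
\end{proof}

\begin{proof}[Proof of lemma \ref{LemPas}]
Let $A=Df_p$, with hyperbolic splitting $T_pM=E^s\oplus E^u$, and let $h$ be given by theorem \ref{TeoHG}. Choose norms in which $A|_{E^s}$ and $A^{-1}|_{E^u}$ are contractions. Take closed balls $Q^s\subset E^s$ and $Q^u\subset E^u$ centered at $0$, so small that $f\circ h=h\circ A$ on $Q=Q^s+Q^u$. Then $h$ matches the orbit segments of $A$ in $Q$ with those of $f$ in $h(Q)$. In particular, a point whose forward orbit stays in $h(Q)$ lies in $h(Q^s)$, and a point whose backward orbit stays in $h(Q)$ lies in $h(Q^u)$. By theorem \ref{TeoSta}, there is therefore $m\geq 0$ with $f^m(D^s)\subset h(Q^s)$ and $f^{-m}(D^u)\subset h(Q^u)$.

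For $(a,b)\in D^s\times D^u$, put $\xi=h^{-1}(f^m(a))\in Q^s$ and $\eta=h^{-1}(f^{-m}(b))\in Q^u$. For $r=t-2m\geq0$, the points $A^j\xi+A^{j-r}\eta$, with $0\leq j\leq r$, form an orbit segment of $A$ in $Q$. Hence the continuous map
\[
\gamma_t(a,b)=f^{-m}\big(h(\xi+A^{-r}\eta)\big)\quad\text{satisfies}\quad f^t(\gamma_t(a,b))=f^m\big(h(A^r\xi+\eta)\big).
\]
As $t\to\infty$, the vectors $A^{-r}\eta$ and $A^r\xi$ tend to $0$ uniformly. Since $f^{\pm m}\circ h$ are uniformly continuous on $Q$, the two points above converge uniformly to $f^{-m}(h(\xi))=a$ and $f^m(h(\eta))=b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CoPa23} J. Correa and H. de Paula, Polynomial entropy of Morse-Smale diffeomorphisms on surfaces, Bull. Sci. Math. 182 (2023), arXiv:2203.08336.

\bibitem{CoPu21} J. Correa and E. Pujals, Orders of growth and generalized entropy, J. Inst. Math. Jussieu 22 (2023), 1581-1613.

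\bibitem{HaRo19} L. Hauseux and F. Le Roux, Entropie polynomiale des hom\'eomorphismes de Brouwer, Annales Henri Lebesgue 2 (2019), 39-57. English version: arXiv:1712.01502.

\bibitem{KaPe19} J. Kati\'c and M. Peri\'c, On the polynomial entropy for Morse gradient systems, Math. Slovaca 69(3) (2019), 611-624.

\bibitem{Li90} X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, Proc. Roy. Soc. Edinburgh Sect. A 116 (1990), 295-325.

\bibitem{Ma13} J. P. Marco, Polynomial entropies and integrable Hamiltonian systems, Regul. Chaotic Dyn. 18(6) (2013), 623-655.

\bibitem{Pa69} J. Palis, On Morse-Smale dynamical systems, Topology 8 (1969), 385-404.

\bibitem{PaMe82} J. Palis and W. de Melo, Geometric Theory of Dynamical Systems: An Introduction, Springer, New York, 1982.

\bibitem{Sh67} L. P. Shilnikov, On a Poincar\'e-Birkhoff problem, Math. USSR-Sb. 3 (1967), 353-371.

\bibitem{ZgGi04} P. Zgliczy\'nski and M. Gidea, Covering relations for multidimensional dynamical systems, J. Differential Equations 202 (2004), 32-58.

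\end{thebibliography}
\end{document}
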